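\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\Cov{\textsf{Cov}}
\def\Var{\textsf{Var}}
\def\diag{\mathrm{diag}}
\def\hth{\widehat{\bm\theta}}

\title{Immigrated Urn Models -- A Short Proof\\ of the Gaussian Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Immigrated urn (IMU) models allocate treatments by means of an urn that is refilled at rates depending on the current parameter estimates. The main theorem of Zhang, Hu, Cheung and Chan states that, when treatment draws remove balls on average, the urn stays small and the allocation numbers admit an almost sure Gaussian approximation. We give a short proof under the same assumptions. One Lyapunov inequality bounds the urn. The rest follows, path by path, from an exact identity in which time is measured by the number of assignments that the immigrated balls are expected to generate. Gaussian approximation is needed only for i.i.d.\ sums. The proof also makes the error explicit: with moments of order $2+\delta\le4$, it is $o(n^\beta)$ for every $\beta>1/(2+\delta)$.
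\end{abstract}

\section{Introduction}

1.1. {\em Urn models with immigration.} An urn lets the outcomes of a clinical trial influence later treatment assignments, as in the randomized play-the-winner rule of Wei and Durham (1978). The drop-the-loser (DL) rule of Ivanova (2003) reduces the variability of the allocation by discarding a ball after each failure and refilling the urn through an immigration ball. Zhang, Chan, Cheung and Hu (2007) extended this rule. Zhang, Hu, Cheung and Chan (2011), cited below as ZHCC, then introduced the immigrated urn (IMU) model, which allows general adding rules and estimated immigration rates. Their main result, Theorem 2.2, approximates the allocation numbers by a Gaussian process. It is the source of their variance formulas.

The proof in ZHCC uses five lemmas and meets two difficulties. The first is to show that the urn stays small. For this they bound the conditional moments of the number of immigration draws between two subjects, split the path at the last time the urn was small, and apply a law of the iterated logarithm and an increment bound to an auxiliary martingale. The second is the feedback between estimation and allocation. Here they use a further martingale estimate to obtain rates for the allocation and immigration counts, apply the strong approximation of vector martingales of Zhang (2004), and invert the immigration count in order to re-index a random sum.

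We know of no other proof of the theorem. The survey of Zhang (2014) states its consequences without proof. Zhang (2006) gives a short argument for the DL rule, but the immigration rates there are constant and the bound on the urn is quoted.

\medskip
1.2. {\em Objectives and organization of the paper.} Our aim is to prove the whole theorem with less machinery. There are three simplifications.
\begin{enumerate}
\item[(a)] To bound the urn, we count all draws, including immigration draws. The $(2+\delta)$-th power of the urn size then has drift bounded above, and supermartingale convergence gives the bound. No moments of the runs of immigration draws, last-exit times or martingale increment bounds are needed.
\item[(b)] To handle the feedback, we weight each immigration draw by the number of assignments it is expected to generate. The allocation vector becomes an integral of probability vectors with respect to this clock. Adding its coordinates shows at once that the clock is close to $n$, before anything is known about the convergence of the estimates. The theorem follows by substitution in the resulting identity (\ref{identity}).
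\item[(c)] The Wiener processes are attached to i.i.d.\ sums before the urn is run. Thus no martingale invariance principle is used and no conditional covariances have to be estimated.
\end{enumerate}

Several ingredients are borrowed. The balance equation (\ref{balance}), the lower bound on the ball counts and the negative drift of a large urn are in ZHCC. So is the compactness argument for the rates, which they base on Hu and Zhang (2004). All of these are proved again here. Arranging the responses in one i.i.d.\ list per treatment is a standard device (Melfi and Page, 2000). Approximating i.i.d.\ inputs first is usual for queueing networks (Horv\'ath, 1992), and our clock is an analogue of the cumulative workload of such a network. Almost sure bounds from Lyapunov functions are also classical; see Menshikov, Popov and Wade (2017), and Pemantle and Rosenthal (1999) for related moment bounds under negative drift. What we add is the use of (a) and (b) for this model.

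Section 2 describes the model and states the theorem. Section 3 gives two examples, and Section 4 concludes. The proof is in the appendix.

\section{The immigrated urn model}

2.1. {\em The basic IMU framework.} The urn holds balls of types $0,1,\ldots,K$, and the counts may be fractional or negative. Type $0$ is the immigration type, and its count $Z_{0,0}$ never changes. Let $\bm Z_n=(Z_{n,1},\ldots,Z_{n,K})$ be the counts of the treatment types after the $n$-th subject has been treated, starting from a given $\bm Z_0\ge\bm 0$. Let $\bm N_n=(N_{n,1},\ldots,N_{n,K})$ be the numbers of subjects on the $K$ treatments at that time. The mean response $\theta_k$ to treatment $k$ is estimated by
\[
\widehat\theta_{n,k}=\frac{c_1+S_{n,k}}{c_2+N_{n,k}},
\]
where $S_{n,k}$ is the sum of the responses observed on treatment $k$, and $c_1,c_2>0$ are constants.

Each draw selects a type with probability proportional to the positive part of its count. Suppose that $m-1$ subjects have been treated.
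\begin{itemize}
\item[(a)] If type $0$ is drawn, then $a_k(\hth_{m-1})$ balls of type $k$ are added for each $k\ge1$, and nobody is treated.
\item[(b)] If type $k\ge1$ is drawn, then subject $m$ receives treatment $k$ and gives the response $\xi_{m,k}$. The drawn ball is removed, and $D_{m,kj}$ balls of type $j$ are added for each $j\ge1$.
\end{itemize}

\medskip
2.2. {\em Notation and assumptions.} Vectors are rows, a prime denotes transposition, and $\bm 1=(1,\ldots,1)$. Write $\bm D_m^{(k)}=(D_{m,k1},\ldots,D_{m,kK})$ and $\bm a(\cdot)=(a_1(\cdot),\ldots,a_K(\cdot))$. The domain of $\bm a$ is a product set containing $\bm\theta$ and the possible values of the estimates. The assumptions are those of ZHCC.

\begin{assumption}\label{A1}
Each $a_k(\cdot)$ is positive and continuous, and is twice differentiable at $\bm\theta$.
\end{assumption}

\begin{assumption}\label{A2}
For each $k$, the vectors $(\bm D_m^{(k)},\xi_{m,k})$, $m\ge1$, are i.i.d., with finite moments of order $p=2+\delta$ for some $0<\delta\le2$. Moreover, $D_{m,kj}\ge0$ for $j\ne k$, and $D_{m,kk}\ge-C$ for a constant $C\ge0$.
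\end{assumption}

As usual, the vectors belonging to subject $m$ are independent of everything up to and including the draw that assigns that subject.

Let $\bm H=(h_{kj})=(\ep D_{1,kj})$, and suppose that $\bm H\bm 1'<\bm 1'$. The matrix $\bm H+C\bm I$ is nonnegative, with row sums less than $1+C$. Hence
\[
(\bm I-\bm H)^{-1}=\sum_{j\ge0}\frac{(\bm H+C\bm I)^j}{(1+C)^{j+1}}
\]
exists, is nonnegative and has a positive diagonal. We can therefore define a number $s(\bm y)>0$ and a probability vector $\bm v(\bm y)$ with positive entries by
\begin{equation}\label{sv}
\bm a(\bm y)(\bm I-\bm H)^{-1}=s(\bm y)\,\bm v(\bm y),\qquad \bm v(\bm y)\bm 1'=1 .
\end{equation}
Both are continuous in $\bm y$ and twice differentiable at $\bm\theta$. Put
\[
\bm v=\bm v(\bm\theta),\qquad
\bm A=(\bm I-\bm H)^{-1}(\bm I-\bm 1'\bm v),\qquad
\frac{\partial\bm v(\bm\theta)}{\partial\bm\theta}=\Big(\frac{\partial v_k(\bm\theta)}{\partial\theta_j};\,j,k=1,\ldots,K\Big),
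\]
where $\bm H$ is held fixed in the derivative. Finally, let
\[
\bm\Lambda=\begin{pmatrix}\bm\Sigma_{11}&\bm\Sigma_{12}\,\diag(\bm v)\\ \diag(\bm v)\,\bm\Sigma_{12}'&\bm\Sigma_{22}\,\diag(\bm v)\end{pmatrix},
\]
where $\bm\Sigma_{11}=\sum_kv_k\Var\{\bm D_1^{(k)}\}$, the $(j,k)$ entry of $\bm\Sigma_{12}$ is $\Cov\{D_{1,kj},\xi_{1,k}\}$, and $\bm\Sigma_{22}$ is diagonal with entries $\Var\{\xi_{1,k}\}$.

\medskip
2.3. {\em Main asymptotic result.} The following is Theorem 2.2 of ZHCC, with their ``some $\epsilon>0$'' replaced by an explicit range.

\begin{theorem}\label{main}
Let Assumptions \ref{A1} and \ref{A2} hold, with $\bm H\bm 1'<\bm 1'$ and $Z_{0,0}>0$. On a possibly enlarged probability space there is a $2K$-dimensional Wiener process $(\bm W(t),\bm B(t))$ with covariance matrix $t\bm\Lambda$ such that, for every $0<\epsilon<\frac12-\frac1{2+\delta}$, almost surely,
\begin{equation}\label{mainZ}
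Z_{n,k}=o(n^{1/2-\epsilon}),\qquad k=1,\ldots,K,
\end{equation}
and
\begin{equation}\label{mainN}
\bm N_n-n\bm v=\bm W(n)\bm A+\int_0^n\frac{\bm B(x)}{x}\,dx\;\diag\Big(\frac1{\bm v}\Big)\frac{\partial\bm v(\bm\theta)}{\partial\bm\theta}+o(n^{1/2-\epsilon}),
\end{equation}
where $1/\bm v=(1/v_1,\ldots,1/v_K)$.
\end{theorem}

\begin{remark}\rm
The explicit range uses the sharp rate in the strong invariance principle for i.i.d.\ vectors. For ``some $\epsilon>0$'', any error $O(n^\rho)$ with $\rho<1/2$ suffices: take $\beta>\rho$ in the appendix. This weak form is the i.i.d.\ case of the martingale theorem quoted by ZHCC, so their statement is obtained from a weaker input than theirs.
\end{remark}

\section{Examples}

{\it Example 1: Drop-the-loser rules.} Let the responses be binary, with success probabilities $\theta_k\in(0,1)$, and return a treatment ball only after a success. Then $\bm H=\diag(\bm\theta)$ and $s(\bm y)=\sum_ka_k(\bm y)/(1-\theta_k)$. A ball of type $k$ is expected to serve $1/(1-\theta_k)$ subjects before it is lost. Thus $s(\bm y)$ is the expected number of subjects served by one batch of immigrated balls, and $\bm v(\bm y)$ describes how they are divided among the treatments. The clock in our proof adds up these expected numbers. Theorem \ref{main} applies with every $\epsilon<1/4$, both to the DL rule, where $a_k\equiv1$, and to the modified rule of ZHCC, where $a_k(\bm y)$ is proportional to $y_k$.

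\medskip\noindent
{\it Example 2: Heavy-tailed adding rules.} Let $a_k\equiv1$, $D_{m,kk}=\xi_{m,k}\ge0$ and $D_{m,kj}=0$ for $j\ne k$. Suppose that $\theta_k<1$, and that the responses have a finite moment of order $p$ but of no higher order. If $0<\beta<1/p$, then by the Borel--Cantelli lemma the $i$-th response on treatment $k$ exceeds $i^\beta$ infinitely often. This response belongs to a subject $n\sim i/v_k$, and then $Z_{n,k}\ge i^\beta-1$. So (\ref{mainZ}) fails for every $\epsilon>1/2-1/p$, and the range in Theorem \ref{main} cannot be enlarged, except possibly by its endpoint.

\section{Conclusions}

The proof separates the randomness of the draws from that of the responses. The drawing probabilities are used only in Lemma \ref{urn}, to show that the urn stays small. After that, the allocation numbers are determined up to a negligible error by $K$ independent random walks and a conservation identity. This explains why the randomization itself contributes nothing to the Gaussian term in (\ref{mainN}).

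\appendix
\section*{Appendix. Proofs}
\setcounter{section}{1}
\setcounter{equation}{0}

We first construct the urn and the Wiener process and state two lemmas. We then prove Theorem \ref{main}, and finally the lemmas. Besides textbook facts, two classical results are used.

\begin{itemize}
\item[(I)] (Einmahl, 1987, 1989.) A random walk $\bm R(i)$ in $\mathbb R^d$, whose i.i.d.\ steps are centered and have a finite moment of order $p>2$, can be realized together with a Wiener process $\bm G$ such that $\Var\{\bm G(1)\}=\Var\{\bm R(1)\}$ and $\bm R(i)-\bm G(i)=o(i^{1/p})$ a.s.
\item[(II)] (Robbins and Siegmund, 1971.) If $V_t,\zeta_t\ge0$ are adapted to $(\mathcal F_t)$ and $\ep[V_{t+1}|\mathcal F_t]\le V_t+\zeta_t$, then $V_t$ has a finite limit a.s.\ on $\{\sum_t\zeta_t<\infty\}$.
\end{itemize}

Fix $\beta\in(1/p,1/2)$ and put $\gamma=\beta+1/4$. Since $p\le4$, we have $1/4<\beta<1/2$, and so
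\begin{equation}\label{exponents}
1/2<\gamma<2\beta,\qquad 2\gamma-1<\beta .
\end{equation}
It suffices to prove the theorem with errors $O(n^\beta)$, for a Wiener process that does not depend on $\beta$. All $O(\cdot)$ bounds hold almost surely, with constants that may be random.

\medskip
{\bf Construction.} Prepare $K$ independent lists, the $k$-th consisting of i.i.d.\ copies of $(\bm D_1^{(k)},\xi_{1,k})$. Give the $i$-th entry of list $k$ to the $i$-th subject who receives treatment $k$, and make the draws with further independent random variables. Given the past, an entry used for the first time has the prescribed distribution. Hence the law of the urn process is unchanged.

Let $\bm R_k(i)\in\mathbb R^{2K}$ be the centered sum of the first $i$ entries of list $k$, each entry $(\bm D,\xi)$ being written as $(\bm D,\xi\bm e_k)$, where $\bm e_k$ is the $k$-th unit vector. Applying (I) to each list separately gives independent Wiener processes $\bm G_1,\ldots,\bm G_K$. Define
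\begin{equation}\label{MQ}
(\bm M_n,\bm Q_n)=\sum_{k=1}^K\bm R_k(N_{n,k}),\qquad
(\bm W(x),\bm B(x))=\sum_{k=1}^K\bm G_k(v_kx).
\end{equation}
Then $(\bm W,\bm B)$ is a Wiener process with covariance matrix $x\sum_kv_k\Var\{\bm R_k(1)\}=x\bm\Lambda$. It can be carried to an extension of the original probability space by sampling from its conditional law given the urn process.

Let $\nu_m$ be the number of immigration draws between subjects $m-1$ and $m$. Counting balls and summing responses give
\begin{gather}
\bm Z_n=\bm Z_0+\sum_{m=1}^n\nu_m\bm a(\hth_{m-1})-\bm N_n(\bm I-\bm H)+\bm M_n,\label{balance}\\
\widehat\theta_{n,k}-\theta_k=\frac{Q_{n,k}+c_1-c_2\theta_k}{N_{n,k}+c_2}.\label{estimate}
\end{gather}

Whatever the allocation, $\widehat\theta_{n,k}$ is a term of the sequence of estimates formed from the first $0,1,2,\ldots$ entries of list $k$. By the strong law, this sequence converges to $\theta_k$. So all the estimates lie in a random compact subset of the domain of $\bm a$, namely the product of these $K$ sequences with their limits adjoined. By continuity and positivity, almost surely,
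\begin{equation}\label{compact}
\inf_na_k(\hth_n)>0,\qquad \sup_na_k(\hth_n)<\infty,\qquad \inf_nv_k(\hth_n)>0 .
\end{equation}

\begin{lemma}\label{urn}
Almost surely, every subject is assigned after finitely many draws, and $\bm Z_n=O(n^\beta)$.
\end{lemma}

\begin{lemma}\label{walk}
Almost surely, $\bm G_k(x)=O(x^\gamma)$ and $\bm R_k(i)=O(i^\gamma)$, and
\[
\bm R_k(i(x))=\bm G_k(v_kx)+O(x^\beta)
\]
for every function $i(x)$ with nonnegative integer values such that $i(x)=v_kx+O(x^\gamma)$ as $x\to\infty$.
\end{lemma}

\medskip
{\bf Proof of Theorem \ref{main}.} Lemma \ref{urn} gives (\ref{mainZ}). To prove (\ref{mainN}), fix a sample point at which (\ref{compact}) and both lemmas hold. The argument is deterministic.

\smallskip
{\em Step 1: The clock.} Set $\sigma_0=0$ and
\[
\sigma_n=\sum_{m=1}^n\nu_m\,s(\hth_{m-1}),\qquad m(x)=m\quad\text{for }\sigma_m\le x<\sigma_{m+1}.
\]
Multiply (\ref{balance}) on the right by $(\bm I-\bm H)^{-1}$ and use (\ref{sv}). This gives
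\begin{equation}\label{integral}
\bm N_n=\int_0^{\sigma_n}\bm v(\hth_{m(x)})\,dx+\bm U_n,\qquad
\bm U_n=(\bm M_n+\bm Z_0-\bm Z_n)(\bm I-\bm H)^{-1}.
\end{equation}
Since $N_{n,k}\le n$, the lemmas show that $\bm M_n$, $\bm Q_n$ and $\bm U_n$ are $O(n^\gamma)$. The integrand is a probability vector, so adding the coordinates in (\ref{integral}) yields $n=\sigma_n+\bm U_n\bm 1'$. Thus $m(x)$ is defined for all $x\ge0$, and
\begin{equation}\label{clock}
\sigma_n=n+O(n^\gamma),\qquad m(x)=x+O(x^\gamma).
\end{equation}
Subtracting $n\bm v=\sigma_n\bm v+\bm U_n\bm 1'\bm v$ from (\ref{integral}), we obtain the exact identity
\begin{equation}\label{identity}
\bm N_n-n\bm v=(\bm M_n+\bm Z_0-\bm Z_n)\bm A+\int_0^{\sigma_n}\bm f(x)\,dx,
\end{equation}
where $\bm f(x)=\bm v(\hth_{m(x)})-\bm v$ is bounded.

\smallskip
{\em Step 2: A rough bound.} By (\ref{integral}), (\ref{clock}) and (\ref{compact}), $\liminf_nN_{n,k}/n>0$ for each $k$. Hence (\ref{estimate}) gives $\hth_n-\bm\theta=O(n^{\gamma-1})$, and by Taylor's formula
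\begin{equation}\label{taylor}
\bm f(x)=(\hth_{m(x)}-\bm\theta)\frac{\partial\bm v(\bm\theta)}{\partial\bm\theta}+O(x^{2\gamma-2})=O(x^{\gamma-1}).
\end{equation}
Now (\ref{identity}) gives $\bm N_n=n\bm v+O(n^\gamma)$. By (\ref{clock}), also $\bm N_{m(x)}=x\bm v+O(x^\gamma)$.

\smallskip
{\em Step 3: Substitution.} By Step 2, Lemma \ref{walk} applies to $i(x)=N_{\lfloor x\rfloor,k}$ and to $i(x)=N_{m(x),k}$. In view of (\ref{MQ}),
\[
\bm M_n=\bm W(n)+O(n^\beta),\qquad \bm Q_{m(x)}=\bm B(x)+O(x^\beta).
\]
Since $\bm B(x)=O(x^\gamma)$ and $2\gamma-2<\beta-1$, (\ref{estimate}) becomes
\[
\widehat\theta_{m(x),k}-\theta_k=\frac{B_k(x)+O(x^\beta)}{v_kx+O(x^\gamma)}=\frac{B_k(x)}{v_kx}+O(x^{\beta-1}).
\]
Insert this in (\ref{taylor}) and integrate. The integral of $\|\bm B(x)\|/x$ over $(0,1]$ has finite mean, so we may assume it is finite. We get
\[
\int_0^n\bm f(x)\,dx=\int_0^n\frac{\bm B(x)}x\,dx\;\diag\Big(\frac1{\bm v}\Big)\frac{\partial\bm v(\bm\theta)}{\partial\bm\theta}+O(n^\beta).
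\]
By (\ref{clock}) and (\ref{taylor}), changing the upper limit on the left from $n$ to $\sigma_n$ costs $O(n^\gamma\cdot n^{\gamma-1})=O(n^\beta)$. As $\bm M_n+\bm Z_0-\bm Z_n=\bm W(n)+O(n^\beta)$, the identity (\ref{identity}) is now (\ref{mainN}), with error $O(n^\beta)$. $\Box$

\medskip
{\bf Proof of Lemma \ref{urn}.} Let $t$ count all draws, including those of type $0$. Let $Z_k(t)$ be the count of type $k$ after $t$ draws and their updates, and let $\mathcal F_t$ be generated by these draws and the list entries used in them. A count can decrease only when its own type is drawn. It must then be positive, and it decreases by at most $C+1$. Hence $Z_k(t)\ge-C-1$, and
\[
Y_t:=\sum_{k=1}^K\big(Z_k(t)+C+2\big)\ge1 .
\]

Given $\mathcal F_t$, the next draw has type $0$ with probability $\pi_t=Z_{0,0}/(Z_{0,0}+\sum_kZ_k(t)^+)$, so that $\pi_tY_t\le Z_{0,0}+K(C+2)$. Let $\alpha_t$ be the total number of balls that such a draw would add; it is $\mathcal F_t$-measurable. A draw of any other type has mean effect at most $-h$ on $Y_t$, where $h=\min_k(1-\sum_jh_{kj})>0$. Therefore $\Delta_t=Y_{t+1}-Y_t$ satisfies
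\begin{gather*}
\ep[\Delta_t|\mathcal F_t]\le-h+\pi_t(h+\alpha_t)\le-h+\kappa(1+\alpha_t)/Y_t,\\
\ep[(1+|\Delta_t|)^p|\mathcal F_t]\le\kappa(1+\alpha_t)^p,
\end{gather*}
for a nonrandom constant $\kappa$. For $y\ge1$ and $y+d\ge1$, Taylor's formula and $y+|d|\le y(1+|d|)$ give
\[
(y+d)^p\le y^p+py^{p-1}d+p^2y^{p-2}(1+|d|)^p .
\]
With $b_t=(1+p)\kappa(1+\alpha_t)^p/h$, it follows that
\begin{equation}\label{drift}
\ep[Y_{t+1}^p|\mathcal F_t]-Y_t^p\le ph\,Y_t^{p-2}(b_t-Y_t)\le ph\,b_t^{p-1}.
\end{equation}
For the last inequality, note that the middle term is negative unless $Y_t\le b_t$.

By (\ref{drift}), result (II) applies to $V_t=Y_t^p/(t+1)^{p\beta}$ and $\zeta_t=ph\,b_t^{p-1}/(t+1)^{p\beta}$. We have $\sum_t\zeta_t<\infty$ a.s., because $p\beta>1$ and $\sup_tb_t<\infty$ by (\ref{compact}). Hence $Y_t=O(t^\beta)$.

It remains to pass from draws to subjects. Suppose that the first $t$ draws assign $n(t)$ subjects, and let $\underline\alpha=\inf_t\alpha_t$, which is positive by (\ref{compact}). Then
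\[
\underline\alpha\,\big(t-n(t)\big)-(C+1)\,n(t)\le Y_t=o(t),
\]
so $\liminf_tn(t)/t>0$. Thus subject $n$ is assigned at a draw $t_n=O(n)$, and $|Z_{n,k}|\le Y_{t_n}+C+2=O(n^\beta)$. $\Box$

\medskip
{\bf Proof of Lemma \ref{walk}.} Since $\gamma>1/2$, the first two bounds follow from the law of the iterated logarithm for $\bm G_k$ and from (I). By (\ref{exponents}), we can choose $\lambda\in(\gamma,2\beta)$. The reflection principle gives, for integers $j\ge1$ and a constant $\kappa$,
\[
\pr\Big(\sup_{|y-j|\le j^{\lambda}}\|\bm G_k(y)-\bm G_k(j)\|>j^\beta\Big)\le\kappa\exp(-j^{2\beta-\lambda}/\kappa).
\]
This is summable, so almost surely only finitely many of these events occur. For large $x$, both $i(x)$ and $v_kx$ lie within $j^\lambda$ of $j=\lfloor v_kx\rfloor$. Hence $\bm G_k(i(x))=\bm G_k(v_kx)+O(x^\beta)$. Finally, $\bm R_k(i(x))=\bm G_k(i(x))+O(x^\beta)$ by (I). $\Box$

\bigskip
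\begin{center}REFERENCES\end{center}
\footnotesize
\begin{enumerate}
\item[{[1]}] {\sc Einmahl, U.} (1987). Strong invariance principles for partial sums of independent random vectors. {\em Ann. Probab.} {\bf 15} 1419--1440.

\item[{[2]}] {\sc Einmahl, U.} (1989). Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case. {\em J. Multivariate Anal.} {\bf 28} 20--68.

\item[{[3]}] {\sc Horv\'ath, L.} (1992). Strong approximations of open queueing networks. {\em Math. Oper. Res.} {\bf 17} 487--508.

\item[{[4]}] {\sc Hu, F.} and {\sc Zhang, L.-X.} (2004). Asymptotic properties of doubly adaptive biased coin designs for multi-treatment clinical trials. {\em Ann. Statist.} {\bf 32} 268--301.

\item[{[5]}] {\sc Ivanova, A.} (2003). A play-the-winner type urn model with reduced variability. {\em Metrika} {\bf 58} 1--13.

\item[{[6]}] {\sc Melfi, V. F.} and {\sc Page, C.} (2000). Estimation after adaptive allocation. {\em J. Statist. Plann. Inference} {\bf 87} 353--363.

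\item[{[7]}] {\sc Menshikov, M., Popov, S.} and {\sc Wade, A.} (2017). {\em Non-homogeneous Random Walks: Lyapunov Function Methods for Near-Critical Stochastic Systems}. Cambridge University Press.

\item[{[8]}] {\sc Pemantle, R.} and {\sc Rosenthal, J. S.} (1999). Moment conditions for a sequence with negative drift to be uniformly bounded in $L^r$. {\em Stochastic Process. Appl.} {\bf 82} 143--155.

\item[{[9]}] {\sc Robbins, H.} and {\sc Siegmund, D.} (1971). A convergence theorem for non negative almost supermartingales and some applications. In {\em Optimizing Methods in Statistics} (J. S. Rustagi, ed.) 233--257. Academic Press, New York.

\item[{[10]}] {\sc Wei, L. J.} and {\sc Durham, S. D.} (1978). The randomized play-the-winner rule in medical trials. {\em J. Amer. Statist. Assoc.} {\bf 73} 840--843.

\item[{[11]}] {\sc Zhang, L.-X.} (2004). Strong approximations of martingale vectors and their applications in Markov-chain adaptive designs. {\em Acta Math. Appl. Sinica, English Series} {\bf 20} 337--352.

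\item[{[12]}] {\sc Zhang, L.-X.} (2006). Adaptive allocation theory in clinical trials. arXiv:math/0612811.

\item[{[13]}] {\sc Zhang, L.-X.} (2014). Response-adaptive randomization: an overview of designs and asymptotic theory. arXiv:1412.1553.

\item[{[14]}] {\sc Zhang, L.-X., Chan, W. S., Cheung, S. H.} and {\sc Hu, F.} (2007). A generalized drop-the-loser urn for clinical trials with delayed responses. {\em Statist. Sinica} {\bf 17} 387--409.

\item[{[15]}] {\sc Zhang, L.-X., Hu, F., Cheung, S. H.} and {\sc Chan, W. S.} (2011). Immigrated urn models---theoretical properties and applications. {\em Ann. Statist.} {\bf 39} 643--671. arXiv:0812.3698.
\end{enumerate}

\end{document}
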